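\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\reals{\mathbb{R}}
\def\bd{\partial}
\def\eps{\varepsilon}
\def\F{\mathcal{F}}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{The 2-Center Problem in Three Dimensions\\ Without Parametric Searching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in $\reals^3$, let $r^*$ be the least radius for which they fit into two balls, and $r_0$ the least radius for which they fit into one. Agarwal, Ben Avraham and Sharir showed that an optimal pair of balls can be found in $O((n^2\log^5 n)/(1-r^*/r_0)^3)$ expected time. We give a short proof of their theorem. It uses neither parametric searching nor the construction and traversal of an arrangement. Instead, it relies on a single kind of query, which is answered by a three-step pivoting loop with random priorities. A small addition lowers the exponent in the denominator from $3$ to $2$.
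\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{2-center} of a set $P$ of $n$ points is a pair of balls that together contain $P$ and whose common radius $r^*$ is as small as possible. We write $r_0$ for the radius of the smallest single ball containing $P$. That ball can be found in linear expected time in any fixed dimension~\cite{We}. For the planar 2-center problem, the first near-linear algorithm is due to Sharir~\cite{Sh}, and the optimal bound $O(n\log n)$ to Cho, Oh, Wang and Xue~\cite{COWX}.

In $\reals^3$, Agarwal, Efrat and Sharir~\cite{AES} obtained the bound $O(n^{3+\alpha})$ for every $\alpha>0$. Agarwal, Ben Avraham and Sharir~\cite{ABS} improved it to $O(n^3\log^5 n)$ expected time and, as their main result, proved the bound $O((n^2\log^5 n)/(1-r^*/r_0)^3)$. We know of no other proof of that result. Blank et al.~\cite{B+} have recently shown that the problem in $\reals^3$ is {\sc 3sum}-hard.

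\subsection{Our results}

We give a simpler proof of the main theorem of~\cite{ABS} (Theorem~\ref{thm:main} below). It differs from the original in three ways.

First, the longest part of~\cite{ABS} tests whether several preprocessed intersections of balls have a common point. It does so by a multidimensional parametric search, with simulated parallel searches and repeated use of Cole's speed-up. We obtain the same $O(\log^5 n)$ bound, in expectation, from a pivoting loop whose analysis takes under a page.

Second, the same loop produces the candidates for the first center. Sorting these along convex curves replaces the arrangement that~\cite{ABS} builds on a curved surface, the tour of its cells, and the repair of that tour in recursive subproblems.

Third, we guess a halfspace only once, outside the recursion. The decision procedure and the recursion then need no assumption on the distance between the centers. The price of these changes is that our decision procedure is randomized (though always correct), whereas that of~\cite{ABS} is deterministic.

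The overall plan remains that of~\cite{ABS}, which builds on~\cite{Ep,Sh}: guess a plane, store the uncovered points in segment trees, and optimize by Chan's technique~\cite{Ch99} applied to a cutting. Lemma~\ref{lem:arc} is a form of the geometric lemma of~\cite{ABS}, which we prove afresh. Randomized linear programming has been used to answer queries by Eppstein~\cite{Ep}, Chan~\cite{Ch96} and Ramos~\cite{Ra}. Our loop is a dual simplex method with a randomized form of Bland's rule, the priorities being drawn as in a skip list. Its analysis combines the dimension argument of Seidel~\cite{Se} and Sharir and Welzl~\cite{SW} with the sampling argument of Clarkson and Shor~\cite{CS}.

Section~\ref{sec:sketch} outlines the method and fixes notation. Section~\ref{sec:alg} gives the algorithm, apart from the pivoting loop, which is the subject of Section~\ref{sec:pivot}. Section~\ref{sec:disc} contains two short extensions.

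\section{Sketch of the Solution}
\label{sec:sketch}

When $r^*$ is well below $r_0$, the two centers are far apart. We can then guess a halfspace $H$ that contains the first center, such that the first ball covers $P\cap H$. For a given radius, we push the first center towards $\bd H$ as far as it will go. This leaves $O(n^2)$ possible positions, all but $O(n)$ of which lie on $n$ closed convex curves. Along one curve, each input point enters or leaves the ball at most twice. Hence the points missed from any position form the union of $O(\log n)$ sets of a segment tree, and one query tells whether a second ball covers them. A randomized recursion turns this test into an optimization algorithm.

\paragraph{Notation.}
Let $\rad(X)$ be the radius of the smallest ball enclosing $X$, with $\rad(\emptyset)=0$. The \emph{cost} of a split of $P$ into parts $X,Y$ is $\max\{\rad(X),\rad(Y)\}$. We seek a split of cost $r^*$. When a radius $r>0$ is fixed, $B(p)$ and $S(p)$ denote the closed ball and the sphere of radius $r$ about $p$, and
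\[
K(X)=\bigcap_{p\in X}B(p)
\]
is the set of centers from which $X$ is covered. The empty set counts as connected.

\paragraph{General position.}
As usual, algebraic computations of constant size take constant time. We assume that $n\ge4$ and that no four points of $P$ are coplanar. The cost of each split is continuous in the points, so a split that is optimal after an infinitesimal perturbation is optimal for $P$. Symbolic perturbation~\cite{EM} therefore removes the assumption on coplanarity.

Call $r$ \emph{generic} if it is not the circumradius of a segment, triangle or tetrahedron spanned by $P$. For generic $r$, no point lies on four of the spheres $S(p)$, $p\in P$. Two of these spheres that meet do so in a circle, and a third crosses this circle wherever it meets it. Finally, a nonempty $K(X)$ contains the center of the smallest enclosing ball of $X$ in its interior.

\section{The Algorithm}
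\label{sec:alg}

\subsection{The decision procedure}
\label{sec:decision}

Throughout this subsection $r$ is a fixed generic radius.

\paragraph{First-point queries.}
A \emph{domain} for a set $Q\subseteq P$ is an ordered set $W$ of one of two kinds:
\begin{itemize}
\item all of $\reals^3$ or a closed halfspace, ordered lexicographically by $(x,y,z)$;
\item a circular arc with its endpoints (possibly a single point), ordered from one end to the other, such that $W\cap B(q)$ is connected for every $q\in Q$.
\end{itemize}
For $X\subseteq Q$, let $v_W(X)$ be the first point of $W\cap K(X)$, if there is one. By compactness, there is one whenever $X$ and $W\cap K(X)$ are nonempty. Only the tight constraints matter:
\begin{equation}
\label{eq:tight}
v_W(X)=v_W(T),\qquad\text{where } T=\{q\in X\mid v_W(X)\in S(q)\}.
\end{equation}
Indeed, an earlier point of $W\cap K(T)$ would be joined to $v_W(X)$ by a segment or subarc of earlier points of $W\cap K(T)$, and those close to $v_W(X)$ would lie in $K(X)$.

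The following proposition is proved in Section~\ref{sec:pivot}.

\begin{proposition}
\label{prop:query}
After an initialization in $O(n)$ expected time, any nonempty $X\subseteq P$ can be \emph{prepared} in $O(|X|\log^2 n)$ expected time, so that the following holds. Given a nonempty union $Q$ of $O(\log n)$ prepared sets and a domain $W$ for $Q$, both independent of the random choices, we can find $v_W(Q)$, or report that $W\cap K(Q)=\emptyset$, in $O(\log^5 n)$ expected time.
\end{proposition}

\paragraph{Subproblems.}
Fix a closed halfspace $H$ for which $L=P\cap H$ is nonempty, and choose coordinates so that $H=\{x\ge0\}$. A \emph{subproblem} is a partition $\tau=(P_1,P_2,U)$ of $P$ with $L\subseteq P_1$. Its \emph{value} $w(\tau)$ is the least common radius of two balls $B_1,B_2$ such that
\[
\text{the center of $B_1$ lies in $H$},\qquad P_1\subseteq B_1,\qquad P_2\subseteq B_2,\qquad U\subseteq B_1\cup B_2 .
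\]
Thus $w(\tau)\le r$ if and only if some point $c\in H$ is \emph{good}, meaning that
\begin{equation}
\label{eq:good}
c\in K(P_1)\qquad\text{and}\qquad K\bigl(P_2\cup(U\setminus B(c))\bigr)\ne\emptyset .
\end{equation}

\paragraph{Candidates for the first center.}
Put $D=H\cap K(L)$, and for $a\in U$ put $\gamma_a=S(a)\cap\bd D$.

\begin{lemma}
\label{lem:cand}
If there is a good point, then there is one that either
{\rm(i)} equals $v_H(P_1\cup A)$ for some $A\subseteq U$ with $|A|\le1$, or
{\rm(ii)} lies in $\gamma_a\cap\gamma_b$ for some distinct $a,b\in U$.
\end{lemma}

\begin{proof}
Let $c_0$ be good, and let $X=P_1\cup(U\cap B(c_0))$. Then $c=v_H(X)$ is good as well. Moreover, $c\in\bd D$. Otherwise a slight decrease of its $x$-coordinate would keep it in $D$ and bring it closer to every point of $P\setminus L$, giving an earlier point of $H\cap K(X)$. Now let $A=\{a\in X\cap U\mid c\in S(a)\}$. If $|A|\le1$, then (i) holds by~\eqref{eq:tight}. Otherwise (ii) holds.
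\end{proof}

\begin{lemma}
\label{lem:arc}
Let $a,b\in U$ be distinct, and let $C=S(a)\cap S(b)$. If $C\cap H$ is nonempty, then it is an arc and a domain for $L$. The set $\gamma_a\cap\gamma_b$ consists of the at most two endpoints of its subarc $C\cap D$.
\end{lemma}

\begin{proof}
We may assume that $C$ is a circle. Its center $o=(a+b)/2$ lies outside $H$, so $C\cap H$ is empty or is an arc shorter than a semicircle. Let $q\in L$. For $c\in C$ we have
\[
|c-q|^2-r^2=|q-o|^2-|a-o|^2-2(q-o)\cdot(c-o).
\]
In particular, $C\setminus B(q)$ is connected. We claim that if it is nonempty, then it has a point outside $H$.

If $|q-o|>|a-o|$, take a diameter of $C$ orthogonal to $q-o$. Both of its ends lie outside $B(q)$, and at least one lies outside $H$. If $|q-o|\le|a-o|$, then the orthogonal projection $q'$ of $q$ onto the line $ab$ lies on the segment $ab$, so $x(q')<0\le x(q)$. The point of $C$ farthest from $q$ is $o+\lambda(q'-q)$ for some $\lambda>0$, and its $x$-coordinate is negative. This proves the claim.

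It follows that $(C\setminus H)\cup(C\setminus B(q))$ is connected, and so is its complement $C\cap H\cap B(q)$ in the circle. This gives the first assertion. For the second, $\gamma_a\cap\gamma_b=C\cap\bd D$ contains the endpoints of $C\cap D$. It contains no other point, because $C$ meets $\bd H$ only at the ends of $C\cap H$ and crosses each $S(q)$ wherever it meets it.
\end{proof}

\paragraph{Testing the candidates.}
The two lemmas lead directly to the decision procedure.

\begin{lemma}
\label{lem:decide}
For a subproblem $\tau$ with $|U|=m\ge1$, we can decide whether $w(\tau)\le r$ in $O(mn\log^5 n)$ expected time.
\end{lemma}

\begin{proof}
Prepare $L$, $P_1$, $P_2$ and the singletons of $U$ (empty sets are ignored throughout). All candidates of Lemma~\ref{lem:cand} are found by $O(m^2)$ queries. For type (i), use $W=H$. For type (ii), use $Q=L$ and the arc $W=C\cap H$ of Lemma~\ref{lem:arc}, once in each direction.

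For a candidate $c$, the two conditions in~\eqref{eq:good} are queries with $W=\{c\}$ and $W=\reals^3$, provided that $U\setminus B(c)$ is given as a union of $O(\log n)$ prepared sets. For each of the at most $m+1$ candidates of type (i), we simply prepare this set.

For type (ii), fix $a\in U$ and consider the at most $2m$ such candidates on $\gamma_a$. The set $S(a)\cap D$ is an intersection of caps of $S(a)$, each smaller than a hemisphere, and $\gamma_a$ is its boundary. Central projection from $a$ onto $\bd H$ therefore maps $\gamma_a$, if it has more than one point, homeomorphically onto a closed convex curve. Sort the candidates along this curve.

For $b\in U\setminus\{a\}$, the sphere $S(b)$ meets $\gamma_a$ in at most two points, which we have computed. They cut the sorted list into at most three intervals, and on each interval membership in $B(b)$ is constant. Test one element of each interval, and keep the intervals lying outside $B(b)$. Store the kept intervals, labelled by $b$, in a segment tree~\cite{book} over the list. Each interval is stored at $O(\log n)$ nodes, and $U\setminus B(c)$ is the union of the label sets on the path from the root to $c$. Preparing all label sets takes $O(m\log^3 n)$ expected time for each $a$.

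Altogether we make $O(m^2)$ queries, none of which depends on the random choices. The expected time is $O(n\log^2 n+m^2\log^5 n)$.
\end{proof}

\subsection{Solving the optimization problem}

For any $t>0$, Lemma~\ref{lem:decide} also decides whether $w(\tau)<t$. We run it with $r=t-\eta$ for a symbolic infinitesimal $\eta>0$, which is a generic radius.

We use the standard theorem on cuttings~\cite{Cz}. Given $m$ hyperplanes in $\reals^4$ and $1\le\varrho\le m$, one can, in $O(m\varrho^3)$ time, cover $\reals^4$ by $s=O(\varrho^4)$ closed, full-dimensional, possibly unbounded simplices, the interior of each meeting at most $m/\varrho$ of the hyperplanes. Fix a constant $\varrho$ so large that $1+\ln s\le\varrho/2$.

\begin{lemma}
\label{lem:opt}
Given a subproblem $\tau$, we can find a split of $P$ of cost at most $w(\tau)$ in $O(n^2\log^5 n)$ expected time.
\end{lemma}

\begin{proof}
Let $m=|U|$. If $m<\varrho$, try all ways of distributing $U$ between $P_1$ and $P_2$, in $O(n)$ expected time.

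Otherwise, identify the affine functions $f\colon\reals^3\to\reals$ with the points of $\reals^4$, and build a cutting for the hyperplanes $\{f\mid f(p)=0\}$, $p\in U$. Each simplex $\Delta$ defines a subproblem $\tau_\Delta$: move $p\in U$ to $P_1$ if $f(p)\le0$ for all $f\in\Delta$, and to $P_2$ if $f(p)\ge0$ for all $f\in\Delta$. At most $m/\varrho$ points stay in $U$. Let $c_1,c_2$ be optimal centers for $\tau$, and let $\Delta$ contain the affine function $p\mapsto|p-c_1|^2-|p-c_2|^2$. Then each moved point is assigned to a nearest center, so $w(\tau_\Delta)\le w(\tau)$.

Go through the simplices in random order, maintaining the cheapest split found so far and its cost $t$ (initially $\infty$). Recurse on $\tau_\Delta$ exactly when $w(\tau_\Delta)<t$. Then $t$ never exceeds the value of a subproblem already handled, so in the end $t\le w(\tau)$. For the same reason, we recurse on the $i$th subproblem only if its value is below all earlier ones, which has probability at most $1/i$. The expected number of recursive calls is thus at most $1+\ln s\le\varrho/2$. The maximum expected time $E(m)$ over subproblems with $|U|\le m$ therefore satisfies
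\[
E(m)\le\frac{\varrho}{2}\,E(m/\varrho)+O(mn\log^5 n)\qquad(m\ge\varrho).
\]
Summing a geometric series gives $E(n)=O(n^2\log^5 n)$.
\end{proof}

\paragraph{Guessing the halfspace.}
It remains to choose $H$, without knowing $r^*$.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm that, given $n$ points in $\reals^3$, always returns a 2-center, and whose expected running time is $O((n^2\log^5 n)/(1-r^*/r_0)^3)$.
\end{theorem}

\begin{proof}
Translate and scale so that the smallest ball enclosing $P$ is the unit ball, and put $\eps=1-r^*$. Splitting $P$ by a generic plane through the origin shows that $\eps>0$.

We work in rounds, with $\delta=\frac12,\frac14,\frac18,\dots$. In each round, take a set of $O(\delta^{-2})$ unit vectors that has a member within distance $\delta/4$ of every unit vector. For each member $u'$ and each multiple $\theta$ of $\delta/2$ in $[-2,2]$, let $H=\{p\in\reals^3\mid u'\cdot p\ge\theta\}$. If $P\cap H\ne\emptyset$, apply Lemma~\ref{lem:opt} to $\tau_H=(P\cap H,\emptyset,P\setminus H)$. If the cheapest split of the round has cost at most $1-\delta$, return it and stop.

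We claim that a round with $\delta\le\eps$ finds a split of cost $r^*$. Let $B_1,B_2$ be a 2-center, with centers $c_1,c_2$. We may take the centers in the convex hull of $P$, since nearest-point projection onto the hull increases no distance to a point of $P$. The ball of radius $r^*+|c_1-c_2|/2$ about their midpoint contains $P$, so $|c_1-c_2|\ge2\eps\ge2\delta$. Put
\[
u=\frac{c_1-c_2}{|c_1-c_2|},\qquad \beta=u\cdot\frac{c_1+c_2}{2}.
\]
Then $u\cdot c_1\ge\beta+\delta$, and every $p\in P$ with $u\cdot p\ge\beta$ lies in $B_1$. Some pair $(u',\theta)$ of the round satisfies
\begin{equation}
\label{eq:guess}
|u-u'|\le\delta/4,\qquad \beta+\delta/4\le\theta\le\beta+3\delta/4 .
\end{equation}
Since $c_1$ and $P$ lie in the unit ball, this gives $c_1\in H$ and $P\cap H\subseteq B_1$. Also $P\cap H\ne\emptyset$, because $c_1$ is in the convex hull of $P$. Hence $w(\tau_H)\le r^*$, which proves the claim.

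If the algorithm stops, then $r^*\le1-\delta$, that is, $\delta\le\eps$, and so the output is optimal. Conversely, it does stop in the first round with $\delta\le\eps$, where $\delta\ge\eps/2$. A round takes $O(\delta^{-3}n^2\log^5 n)$ expected time, and these bounds sum to $O(\eps^{-3}n^2\log^5 n)$.
\end{proof}

\section{Answering First-Point Queries by Pivoting}
\label{sec:pivot}

We now prove Proposition~\ref{prop:query}. Say that $p\in P$ \emph{violates} a point $c$ if $c\notin B(p)$.

\paragraph{Preparing a set.}
We need two classical facts. An intersection of $k$ congruent balls in $\reals^3$ has complexity $O(k)$ and can be constructed in $O(k\log k)$ expected time~\cite{CS}. A planar map with $O(k)$ edges of constant algebraic degree supports point location in $O(\log k)$ time after $O(k\log k)$ preprocessing~\cite{ST}.

Together they give a \emph{violation test} for any nonempty $X$ with $K(X)\ne\emptyset$. Project $\bd K(X)$ from an interior point $o$ onto the six faces of a cube around $o$, and preprocess the resulting maps. For any $c\ne o$, point location finds a sphere $S(p)$ through which the ray from $o$ through $c$ leaves $K(X)$. Either $p$ violates $c$, or no point of $X$ does.

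At initialization, give every point of $P$ an independent random \emph{level}, the number of heads before the first tail in tosses of a fair coin. Repeat the whole draw until all levels are below $h=\lceil\log_2 n\rceil+1$; each draw succeeds with probability at least $1/2$. Write $X^{\ge k}$ and $X^{>k}$ for the points of $X$ of level at least $k$ and greater than $k$, respectively.

To prepare $X$, first compute $K(X)$. If it is empty, every query involving $X$ is answered at once. Otherwise, build a violation test for each nonempty $X^{\ge k}$. This takes $O(|X|\log^2 n)$ expected time.

\paragraph{The pivoting loop.}
Fix a query $(Q,W)$, write $v=v_W$, and start with $A=\{q_0\}$ for a fixed $q_0\in Q$. Repeat the following steps.
\begin{enumerate}
\item If $W\cap K(A)=\emptyset$, report that $W\cap K(Q)=\emptyset$. Otherwise let $c=v(A)$ and $T=\{q\in A\mid c\in S(q)\}$.
\item If no point of $Q$ violates $c$, return $c$.
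\item Let $p\in Q$ be a violator of $c$ \emph{of highest level}, and set $A=T\cup\{p\}$.
\end{enumerate}
Both answers are correct because $A\subseteq Q$. We call the pair $(T,p)$ in step 3 a \emph{pivot}; its level is that of $p$. By~\eqref{eq:tight} we have $c=v(T)$. Hence $c$ advances strictly in the order of $W$, no pivot occurs twice, and the loop ends.

Call $T\subseteq Q$ a \emph{basis} if $v(T)$ exists and lies on $S(q)$ for every $q\in T$. The sets $T$ in the loop are bases. Since no point lies on four spheres, a basis has at most three elements, and at most eight bases have the same point $v(T)$. In particular $|A|\le4$, and step 1 takes constant time.

To carry out steps 2 and 3, set $k=0$ and go once through the prepared sets $X$ that make up $Q$. While $X^{\ge k}$ contains a violator, record it and increase $k$ by one; then move to the next set, keeping $k$. At the end, $Q^{\ge k}$ contains no violator, and the last recorded one (if any) has level at least $k-1$, so it is of highest level. This takes $O(\log n)+h$ violation tests, hence $O(\log^2 n)$ time. It remains to show that the expected number of pivots is $O(\log^3 n)$.

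\paragraph{Counting the pivots.}
For $A\subseteq Q$ with $|A|\le4$, let $\F_k(A)$ be the set of pairs $(T,p)$ such that
\begin{quote}
$T\subseteq A\cup Q^{\ge k}$ is a basis, $p\in Q^{\ge k}$ violates $v(T)$, and no point of $Q^{>k}$ violates $v(T)$.
\end{quote}
A \emph{chain} with levels $k_1<\dots<k_j<h$ is a sequence $(T_1,p_1),\dots,(T_j,p_j)$ with $(T_i,p_i)\in\F_{k_i}(A_{i-1})$ for all $i$, where $A_0=\{q_0\}$ and $A_i=T_i\cup\{p_i\}$.

\begin{lemma}
\label{lem:chain}
Every pivot other than the last is the final pair of a chain of length at most three.
\end{lemma}

\begin{proof}
Let the \emph{parent} of a pivot be the latest earlier pivot of strictly smaller level, if there is one. A pivot of level $k$ with parent $(T,p)$ belongs to $\F_k(T\cup\{p\})$, because all pivots between the two have level at least $k$. For the same reason, a pivot of level $k$ with no parent belongs to $\F_k(\{q_0\})$. So the ancestors of a pivot $\pi$, followed by $\pi$ itself, form a chain.

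Suppose that $\pi$ is not last, and let $T'$ be the basis of the next pivot. Let $(T,p)$, of level $k$, be any member of the chain. All pivots after it, up to and including $\pi$, have level greater than $k$. Hence $T'\subseteq T\cup\{p\}\cup Q^{>k}$. The point $v(T)$ lies in $K(T\cup Q^{>k})$ by the choice of $p$, but not in $K(T')$, since it precedes $v(T')$. Therefore $p\in T'$. The points $p$ of the chain are distinct, having distinct levels, and $|T'|\le3$.
\end{proof}

In the next lemma the levels come from a single draw, with no repetition.

\begin{lemma}
\label{lem:count}
There is an absolute constant $\kappa$ such that, for every $k$ and $A$, and every outcome of $Q^{\ge0},\dots,Q^{\ge k}$, the conditional expectation of $|\F_k(A)|$ is at most $\kappa$.
\end{lemma}

\begin{proof}
Put $N=A\cup Q^{\ge k}$. For a basis $T\subseteq N$, let $\nu_T$ be the number of points of $Q^{\ge k}$ that violate $v(T)$. Each point of $Q^{\ge k}$ belongs to $Q^{>k}$ independently with probability $1/2$. Since $\nu\le(3/2)^\nu$ for every integer $\nu\ge0$, the conditional expectation is
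\[
\sum_T\nu_T\,2^{-\nu_T}\le\sum_T(3/4)^{\nu_T}.
\]
To bound this sum, form a set $R$ by taking each point of $N$ independently with probability $1/4$. The event that $R$ contains $T$ and no violator of $v(T)$ has probability at least $4^{-3}(3/4)^{\nu_T+4}$. It implies $v(T)=v(R)$, so at most eight of these events occur together, and their probabilities sum to at most $8$. Thus $\kappa=8\cdot4^3(4/3)^4$ will do.
\end{proof}

The set $\F_k(A)$ is determined by $A$, $Q^{\ge k}$ and $Q^{\ge k+1}$. Hence the chains with levels $k_1,\dots,k_{j-1}$ are determined by $Q^{\ge0},\dots,Q^{\ge k_j}$. Given these sets, Lemma~\ref{lem:count} shows that each such chain has, in expectation, at most $\kappa$ extensions at level $k_j$. By induction, the expected number of chains with levels $k_1,\dots,k_j$ is at most $\kappa^j$.

Conditioning on the success of the draw at most doubles an expectation. By Lemma~\ref{lem:chain}, the expected number of pivots is therefore at most
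\[
1+2\bigl(\kappa h+(\kappa h)^2+(\kappa h)^3\bigr)=O(\log^3 n).
\]
Each iteration takes $O(\log^2 n)$ time, and Proposition~\ref{prop:query} follows. \qed

\section{Discussion and Open Problems}
\label{sec:disc}

We close with two extensions, neither of which is needed for Theorem~\ref{thm:main}.

\paragraph{A smaller exponent.}
One value of $\theta$ for each direction $u'$ is enough. List $P$ as $p_1,\dots,p_n$ by decreasing $u'\cdot p$. In $O(n^2)$ expected time, find the least $j\ge1$ with
\[
\rad(\{p_1,\dots,p_j\})\ge\rad(\{p_{j+1},\dots,p_n\}).
\]
Try the two splits of the list just before and just after $p_j$, and use only $\theta=u'\cdot p_j+\delta/2$.

To see that this suffices, let $\delta\le\eps$ and $|u-u'|\le\delta/4$, in the notation of the proof of Theorem~\ref{thm:main}. If $B_1$ contains $p_1,\dots,p_j$, then the split after $p_j$ is optimal. If $B_2$ contains $p_j,\dots,p_n$, then the split before $p_j$ is optimal, by the minimality of $j$. Otherwise $u\cdot p_i<\beta<u\cdot p_k$ for some $i\le j\le k$. Then $|u'\cdot p_j-\beta|\le\delta/4$, so~\eqref{eq:guess} holds. The expected running time becomes $O((n^2\log^5 n)/(1-r^*/r_0)^2)$.

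\paragraph{The near-cubic bound.}
The other bound of~\cite{ABS} also follows. Drop $H$ and $L$ from the definition of a subproblem. To decide whether $w(\tau)\le r$, it suffices to test the splits of $U$ by planes. For $m\ge2$, a separating plane can be moved until it contains exactly two points $a,b\in U$, each of which we allow on either side. As a plane makes a full turn about the line $ab$, every other point changes sides twice. So $O(1)$ segment trees for each pair $a,b$ let us test all splits with $O(m^3)$ queries. The recursion of Lemma~\ref{lem:opt}, started at $(\emptyset,\emptyset,P)$, then takes $O(n^3\log^5 n)$ expected time.

\medskip
The question raised in~\cite{ABS}, whether near-quadratic time is possible for all inputs, is not settled here. In our algorithm, the ratio $r^*/r_0$ affects only the number of halfspaces that are tried.

\end{document}
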